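\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\diam}{\operatorname{diam}}

\title{Spinning and rotating families without windmills}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Dahmani--Guirardel--Osin showed that a very rotating family on a
  hyperbolic space generates a free product, and
  Clay--Mangahas--Margalit showed the same for a spinning family on a
  projection complex. We deduce both theorems, including the statements
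  on loxodromic elements, from one elementary fact about groups acting
  on graphs. Its proof is a single ping-pong argument. The treatment is
  self-contained, and the constants improve on those of
  Bestvina--Dickmann--Domat--Kwak--Patel--Stark.
\end{abstract}

\section{Introduction}

A free product decomposition of a group can often be read off from an
action. The model is the following consequence of Bass--Serre theory.

\begin{thm}\label{thm:tree}
  If $G$ acts on a tree with no inversions and trivial edge
  stabilizers, then the vertex stabilizers $G_c$ generate the free
  product $\ast_{c\in\cO}G_c$ for some set $\cO$ of vertices.
\end{thm}

Building on work of Gromov~\cite{Gromov}, Dahmani--Guirardel--Osin
\cite[Theorem~5.3]{DGO} extended this to hyperbolic spaces. We will
prove their theorem in the following form.

\begin{thm}\label{thm:rotating}
  Let $G$ act by isometries on a $\delta$-hyperbolic geodesic space
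  $X$, with $\delta>0$, and let $\{G_c\}_{c\in C}$ be a
  $20\delta$-separated fairly rotating family. Then the subgroup $N$
  generated by the family is the free product $\ast_{c\in\cO}G_c$ for
  some $\cO\subset C$. Each element of $N$ lies in some $G_c$ or is
  loxodromic on $X$.
\end{thm}

For any $G$-set $C$, a family $\{G_c\}_{c\in C}$ of subgroups of $G$ is
\emph{rotating} if $G_c$ fixes $c$ and $G_{gc}=gG_cg^{-1}$ for all
$c\in C$ and $g\in G$. The subgroup $N$ that it generates is then
normal. When $C$ is an invariant subset of $X$, we call a rotating
family
\begin{itemize}
  \item \emph{$\rho$-separated} if distinct points of $C$ are at least
        $\rho$ apart;
  \item \emph{fairly rotating} if, for distinct $c,x\in C$ and
        $g\in G_c\setminus\{1\}$, some geodesic from $x$ to $gx$ comes
        within $\delta$ of $c$;
  \item \emph{very rotating} if every such geodesic contains $c$.
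\end{itemize}
The original very rotating condition implies this one
\cite[Lemma~5.5]{DGO}. An isometry $w$ is \emph{loxodromic} if
$\lim_k d(x,w^kx)/k>0$.

Clay--Mangahas--Margalit \cite[Theorem~1.6]{CMM} found a counterpart for
the projection complexes of Bestvina--Bromberg--Fujiwara~\cite{BBF}.

\begin{thm}\label{thm:spinning}
  Let $G$ act on a projection complex $\cP=\cP(C,\theta,K)$, preserving
  the projection distances, and let $\{G_c\}_{c\in C}$ be an
  $L$-spinning family with $L>32K$. Then the subgroup $N$ generated by
  the family is the free product $\ast_{c\in\cO}G_c$ for some
  $\cO\subset C$. Each element of $N$ lies in some $G_c$ or is
  loxodromic on $\cP$.
\end{thm}

The graph $\cP$ and its projection distances $d_c$ are recalled in
Section~\ref{sec:proj}. A rotating family is \emph{$L$-spinning} if
$d_c(x,gx)\ge L$ for all $x\ne c$ and $g\in G_c\setminus\{1\}$. These two
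theorems are used in \cite{DGO,CMM} to produce free and right-angled
Artin normal subgroups of mapping class groups.

The shortest earlier proofs that we know are due to
Bestvina--Dickmann--Domat--Kwak--Patel--Stark~\cite{BDDKPS}. They prove
Theorem~\ref{thm:spinning} for $K\ge3\theta$ and $L>33K+8\theta$. They
then turn a rotating family into a spinning family, and so obtain
Theorem~\ref{thm:rotating} for $\delta\ge1$ and separation
$2\delta\log_2\delta+38\delta$. The fairly rotating condition is theirs,
with $1$ in place of $\delta$. As in \cite{DGO,CMM}, the free product is
built in stages, along an increasing sequence of subspaces called
windmills, whose geometry has to be controlled at every stage.

Our aim is to do without this construction. By a \emph{graph} we mean a
connected simplicial graph whose edges have positive integer lengths;
actions are assumed to preserve lengths. A rotating family indexed by
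the vertices is \emph{widely rotating} if, for all $x\ne c$ and
$g\in G_c\setminus\{1\}$, every path from $x$ to $gx$ that is a
concatenation of at most eight geodesics passes through $c$.

\begin{thm}\label{thm:graph}
  Let $G$ act on a graph $\Gamma$ with vertex set $C$, and let $N$ be
  generated by a widely rotating family $\{G_c\}_{c\in C}$. Then
  $N=\ast_{c\in\cO}G_c$ for a set $\cO\subset C$ that meets each
  $N$-orbit once. Each element of $N$ lies in some $G_c$ or is
  loxodromic on $\Gamma$.
\end{thm}

The graph need not be hyperbolic or locally finite.
Theorem~\ref{thm:tree} is the case of a tree.
Theorem~\ref{thm:spinning} is the case $\Gamma=\cP$, by the bounded
geodesic image property. Theorem~\ref{thm:rotating} is the case of the
complete graph on $C$ with edge lengths
$\lceil d(a,b)/\delta\rceil-14$.

To prove Theorem~\ref{thm:graph}, we well-order the paths from a base
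vertex, first by length and then lexicographically, preferring small
turns to large ones. This well-orders the vertices. The vertices that
are least in their $G_c$-orbits form a ``Dirichlet domain'' for $G_c$,
and $\cO$ is the intersection of all these domains. The groups $G_c$
with $c\in\cO$ generate $N$ by induction along the order. Two short
lemmas show that the complements of their domains are disjoint, so these
groups play ping-pong. The same lemmas give an axis for each cyclically
reduced word with at least two letters.

All the free factors are thus chosen at once, and neither Bass--Serre
theory nor a passage to a limit is needed. The proof of
Theorem~\ref{thm:rotating} also makes no use of projection complexes. In
particular it avoids the theorem of
Bestvina--Bromberg--Fujiwara--Sisto~\cite{BBFS} on strengthening the
projection axioms, on which the proof in \cite{BDDKPS} relies.

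Several ingredients are borrowed. Ping-pong on the complements of
fundamental domains is Klein's combination theorem. Selecting generators
by a well-order that refines length is Nielsen's method in the form of
Federer--J\'onsson~\cite{FJ}, and Arenas--Duda~\cite{AD} use an order
compatible with distance from a base point for a related problem in
small cancellation theory. Rotating the tail of a path about a vertex is
the bending move of Dahmani--Hagen--Sisto~\cite{DHS} and
Clay--Mangahas~\cite{CM}, who use it to lower a complexity that comes
from windmills. The plan of treating both theorems through a graph on
$C$ with bounded geodesic images comes from \cite{BDDKPS}, and our
construction of the axis is a simple case of the canoeing argument used
there.

\subsection*{Outline}

Section~\ref{sec:prelims} collects the standard facts that we need, with
proofs. Section~\ref{sec:build} passes from a hyperbolic space to a
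graph. Theorem~\ref{thm:graph} is proved in Section~\ref{sec:core},
which depends only on Section~\ref{sec:angles}, and
Theorems~\ref{thm:rotating} and~\ref{thm:spinning} are deduced in
Section~\ref{sec:deduce}. Section~\ref{sec:data}, which is not needed
for these theorems, gives a short proof of the remaining result of
\cite{BDDKPS}, that very rotating families are spinning.

\section{Preliminaries}\label{sec:prelims}

\subsection{Angles in a graph}\label{sec:angles}

A \emph{path} in a graph $\Gamma$ is a finite nonempty sequence of
vertices in which consecutive terms are adjacent. We write $\alpha*\beta$
for concatenation and $d_\Gamma$ for the path metric. Lengths are
integers, so any two vertices are joined by a shortest path, or
\emph{geodesic}.

\begin{defn}
  For vertices $x,y\ne c$, the \emph{angle} $\angle_c(x,y)$ is the least
  $k\ge1$ such that some concatenation of $k$ geodesics joins $x$ to $y$
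  and avoids $c$. If there is no such $k$, the angle is $\infty$.
\end{defn}

The function $\angle_c$ is symmetric and satisfies the triangle
inequality, and $\angle_{gc}(gx,gy)=\angle_c(x,y)$ for every automorphism
$g$. For $x,y\ne c$ the definition gives:
\begin{enumerate}
  \item[(A1)] if $\angle_c(x,y)>1$, then every geodesic from $x$ to $y$
        passes through $c$;
  \item[(A2)] if $d_\Gamma(x,y)\le d_\Gamma(x,c)$, then
        $\angle_c(x,y)=1$.
\end{enumerate}
A rotating family is widely rotating exactly when
\begin{equation}\label{eq:wide}
  \angle_c(x,gx)>8\qquad\text{for all $x\ne c$ and
  $g\in G_c\setminus\{1\}$.}
\end{equation}
Note that \eqref{eq:wide} forces $gx\ne x$.

\subsection{Projection complexes}\label{sec:proj}

This subsection is not used for Theorem~\ref{thm:rotating}. Its
arguments are condensed from \cite[Sections~2 and~3]{BBFS}.

\begin{defn}
  Let $C$ be a set and $\theta\ge0$. For each $c\in C$, let
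  $d_c\colon(C\setminus\{c\})^2\to[0,\infty]$ be symmetric and satisfy
  the triangle inequality. Typically
  $d_c(x,y)=\diam(\pi_c(x)\cup\pi_c(y))$ for nonempty subsets
  $\pi_c(x)$ of a metric space $Y_c$. The \emph{projection axioms} are:
  \begin{enumerate}
    \item[(P1)] $d_c(x,x)\le\theta$;
    \item[(P2)] if $d_c(x,y)>\theta$, then $d_y(x,c)\le\theta$;
    \item[(P3)] given $x,y$, only finitely many $c$ have
          $d_c(x,y)>\theta$.
  \end{enumerate}
  The \emph{strong projection axioms} are (P1), (P3) and
  \begin{enumerate}
    \item[(P2+)] if $d_c(x,y)>\theta$, then
          $d_y(x,\cdot)=d_y(c,\cdot)$.
  \end{enumerate}
  Assume the strong axioms, fix $K\ge2\theta$, and put
  $S(x,y)=\{c\ne x,y\mid d_c(x,y)>K\}$. The \emph{projection complex}
  $\cP=\cP(C,\theta,K)$ has vertex set $C$, with an edge of length $1$
  between distinct $x$ and $y$ whenever $S(x,y)=\emptyset$.
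\end{defn}

\begin{lemma}\label{lem:nest}
  If $d_z(x,y)>\theta$, then
  $S(x,z)\cup S(z,y)\subset S(x,y)\setminus\{z\}$.
\end{lemma}

\begin{proof}
  By symmetry it is enough to consider $u\in S(x,z)$. By (P2+),
  $d_z(u,y)=d_z(x,y)>\theta$. So $u\ne y$, and (P2+) now gives
  $d_u(x,y)=d_u(x,z)>K$.
\end{proof}

\begin{prop}[Bounded geodesic image]\label{prop:bgi}
  The complex $\cP$ is connected. If a geodesic $x_0,\dots,x_n$ in $\cP$
  avoids $c$, then $d_c(x_0,x_n)\le4K$.
\end{prop}

\begin{proof}
  If $z\in S(x,y)$, then $S(x,z)$ and $S(z,y)$ are smaller than the
  finite set $S(x,y)$ by Lemma~\ref{lem:nest}. Connectedness follows by
  induction on $|S(x,y)|$.

  Next let $x,x'$ be adjacent with $d_\cP(x,c)\ge3$. Choose
  $z\in S(x,c)$ with $|S(z,c)|$ least. By Lemma~\ref{lem:nest}, any
  element of $S(z,c)$ would be a better choice, so $z$ is adjacent to
  $c$. Hence $d_\cP(x,z)\ge2$, so that $z\ne x'$ and
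  $S(x,z)\ne\emptyset$. As $S(x,x')=\emptyset$, Lemma~\ref{lem:nest}
  gives $d_z(x,x')\le\theta$. Therefore $d_z(x',c)>K-\theta\ge\theta$,
  and (P2+) yields $d_c(x,\cdot)=d_c(z,\cdot)=d_c(x',\cdot)$.

  So the function $d_c(x_k,\cdot)$ can change only across edges with
  both ends within distance $2$ of $c$. Let $x_i$ and $x_j$ be the first
  and last vertices of the geodesic within distance $2$ of $c$, with
  $i=j=0$ if there are none. Then $j-i\le4$, and
  $d_c(x_0,x_n)=d_c(x_i,x_j)\le\max\{\theta,4K\}=4K$.
\end{proof}

\subsection{Gromov products in a hyperbolic space}

In a metric space $(X,d)$ put
$(x|y)_c=\frac12\bigl(d(x,c)+d(y,c)-d(x,y)\bigr)$, so that
\begin{equation}\label{eq:sum}
  (x|z)_y+(y|z)_x=d(x,y).
\end{equation}
By the triangle inequality, $(x|y)_c$ is at most the distance from $c$
to any geodesic $[x,y]$. As in \cite{BDDKPS}, a geodesic space is
\emph{$\delta$-hyperbolic} if its triangles are $\delta$-thin: for
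$t\le(x|y)_c$, the points at distance $t$ from $c$ on geodesics $[c,x]$
and $[c,y]$ are at most $\delta$ apart. Let $X$ be such a space, with
$\delta>0$. The next two lemmas are standard; compare
\cite[Chapter~III.H]{BH}.

\begin{lemma}\label{lem:gromov}
  If $k\ge0$ is an integer and $1\le m\le2^k$, then
  $(z_0|z_m)_c\ge\min_i\,(z_{i-1}|z_i)_c-k\delta$ for all
  $c,z_0,\dots,z_m\in X$.
\end{lemma}

\begin{proof}
  Suppose $m=2$, and let $t$ be the minimum. The points at distance $t$
  from $c$ on $[c,z_0]$ and $[c,z_2]$ are within $\delta$ of the
  corresponding point on $[c,z_1]$. So
  $d(z_0,z_2)\le d(z_0,c)+d(z_2,c)-2t+2\delta$, that is,
  $(z_0|z_2)_c\ge t-\delta$. In general, halve the sequence and induct
  on $k$.
\end{proof}

Call a sequence $y_0,\dots,y_m$ in $X$, with $m\ge1$, \emph{straight} if
consecutive points are at least $20\delta$ apart and
$(y_{j-1}|y_{j+1})_{y_j}<9\delta$ for $0<j<m$.

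\begin{lemma}\label{lem:straight}
  If $y_0,\dots,y_m$ is straight, then $(y_1|y_m)_{y_0}>10\delta$.
\end{lemma}

\begin{proof}
  For $m=1$ the product is $d(y_0,y_1)$. For $m\ge2$ we have
  $(y_2|y_m)_{y_1}>10\delta$ by induction, while
  $(y_0|y_2)_{y_1}<9\delta$. Lemma~\ref{lem:gromov} then forces
  $(y_0|y_m)_{y_1}<10\delta$, and \eqref{eq:sum} finishes the proof.
\end{proof}

\section{A graph built from a fairly rotating family}\label{sec:build}

Let $X$ and $\{G_c\}_{c\in C}$ be as in Theorem~\ref{thm:rotating}, and
rescale $X$ so that $\delta=1$.

\begin{defn}\label{def:graph}
  Let $\Gamma$ be the complete graph on $C$ in which the edge from $a$
  to $b$ has length $\ell(a,b)=\lceil d(a,b)\rceil-14$.
\end{defn}

These lengths are $G$-invariant positive integers. Subtracting $14$
rewards a path for visiting the points of $C$ that lie near its route.
Precisely, for distinct $a,b,c\in C$,
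\begin{equation}\label{eq:detour}
  \ell(a,c)+\ell(c,b)-\ell(a,b)=2(a|b)_c-14+\varepsilon,
  \qquad\text{where }|\varepsilon|<2.
\end{equation}

\begin{prop}\label{prop:build}
  The family $\{G_c\}_{c\in C}$ is widely rotating on $\Gamma$.
\end{prop}

\begin{proof}
  Let $x_0,\dots,x_n$ be a geodesic of $\Gamma$ that avoids $c\in C$. We
  first show that
  \begin{equation}\label{eq:four}
    (x_0|x_n)_c>4.
  \end{equation}
  Neither deleting an interior vertex nor inserting $c$ shortens the
  geodesic. So \eqref{eq:detour} gives
  \begin{equation}\label{eq:local}
    (x_{j-1}|x_{j+1})_{x_j}<8\quad(0<j<n),\qquad
    (x_{j-1}|x_j)_c>6\quad(0<j\le n).
  \end{equation}
  Let $i$ be the least index with $(c|x_{i+1})_{x_i}<9$, and let $i=n$
  if there is none. Then $c,x_i,\dots,x_n$ is straight, so
  $(x_i|x_n)_c>10$ by Lemma~\ref{lem:straight}. This proves
  \eqref{eq:four} if $i=0$.

  Suppose $i\ge1$, so that $(c|x_i)_{x_{i-1}}\ge9$. If $i\ge2$, then
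  \eqref{eq:local} and Lemma~\ref{lem:gromov} force
  $(c|x_{i-2})_{x_{i-1}}<9$. Hence for every $i\ge1$ the sequence
  $c,x_{i-1},\dots,x_0$ is straight, and $(x_0|x_{i-1})_c>10$. Now
  consecutive terms of $x_0,x_{i-1},x_i,x_n$ have Gromov product greater
  than $6$ at $c$, and Lemma~\ref{lem:gromov} with $k=2$ gives
  \eqref{eq:four}.

  If $\angle_c(x,y)\le8$, then \eqref{eq:four} and
  Lemma~\ref{lem:gromov} with $k=3$ give $(x|y)_c>1$. But
  $(x|gx)_c\le1$ for $g\in G_c\setminus\{1\}$, since the family is
  fairly rotating. Thus $\angle_c(x,gx)>8$.
\end{proof}

\section{Free products from widely rotating families}\label{sec:core}

Here we prove Theorem~\ref{thm:graph}. Let $\Gamma$ be any graph with a
widely rotating family $\{G_c\}_{c\in C}$, and fix a base vertex $o$.

\subsection{Dirichlet domains}

At each vertex $c$ choose a well-order on the neighbors of $c$. When
$c\ne o$, choose it so that \emph{the neighbors $v$ with
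$\angle_c(o,v)\le4$ precede all the others}. No equivariance is
required.

For distinct paths $\alpha,\alpha'$ starting at $o$, write
$\alpha<\alpha'$ if $\alpha$ is shorter, or if they have the same length
and $\alpha$ moves to the earlier neighbor at the vertex where they first
part. This is a well-order. Indeed, given a nonempty set of paths, keep
the shortest ones, then those among them with the earliest first step,
and so on; lengths are positive integers, so after finitely many steps
only the least path remains. Directly from the definition,
\begin{equation}\label{eq:order}
  \alpha<\alpha'\ \text{ implies }\ \alpha*\beta<\alpha'*\beta'
  \quad\text{when $\beta$ and $\beta'$ have the same length.}
\end{equation}

Let $\gamma_x$ be the least path from $o$ to $x$, which is a geodesic.
Well-order $C$ by declaring $x<y$ if $\gamma_x<\gamma_y$. Then $o$ is
the least vertex, and vertices closer to $o$ come earlier.

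\begin{defn}
  For $c\in C$ let
  \[
    U_c=\{x\in C\mid gx<x\text{ for some }g\in G_c\},
    \qquad\text{and let}\qquad
    \cO=C\setminus\bigcup_{c\in C}U_c.
  \]
\end{defn}

Thus $U_c$ is the complement of the Dirichlet domain of $G_c$, and
$c\notin U_c$. Since a nontrivial element of $G_c$ fixes no vertex other
than $c$,
\begin{equation}\label{eq:ping}
  x<gx\ \text{ and }\ gx\in U_c\qquad
  \text{for all $x\notin U_c\cup\{c\}$ and $g\in G_c\setminus\{1\}$.}
\end{equation}

The next two lemmas are proved by the same move. A large angle forces
$\gamma_{gx}$ through a known vertex. We cut it there and apply $g^{-1}$
to the tail, to get a path to $x$ that precedes $\gamma_{gx}$.

\begin{lemma}\label{lem:large}
  If $c\ne o$ and $x\in U_c$, then $\angle_c(o,x)>3$.
\end{lemma}

\begin{proof}
  Choose $g\in G_c$ with $gx<x$, and suppose $\angle_c(o,x)\le3$. Then
  $\angle_c(o,gx)>5$ by \eqref{eq:wide}. By (A1) we can write
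  $\gamma_{gx}=\alpha*\beta$ with $\beta$ starting at $c$. Let $v$ be
  the second vertex of $\beta$. The part of $\beta$ from $v$ onward is a
  geodesic avoiding $c$, so $\angle_c(g^{-1}v,x)=\angle_c(v,gx)=1$.
  Hence
  \[
    \angle_c(o,g^{-1}v)\le4<\angle_c(o,v),
  \]
  and $g^{-1}v$ precedes $v$ among the neighbors of $c$. Therefore
  $\gamma_x\le\alpha*g^{-1}\beta<\alpha*\beta=\gamma_{gx}$, which
  contradicts $gx<x$.
\end{proof}

\begin{lemma}\label{lem:small}
  If $c\in\cO$, $b<c$ and $x\in U_b$, then $\angle_c(o,x)\le3$.
\end{lemma}

\begin{proof}
  The angle is defined, because $c>o$ and $c\notin U_b$. Choose
  $g\in G_b$ with $gx<x$, and suppose $\angle_c(o,x)>3$. By
  \eqref{eq:ping} we have $b<c<gc$, so (A2) gives
  $\angle_c(o,b)=\angle_{gc}(o,b)=1$. As $g$ fixes $b$,
  \[
    \angle_{gc}(o,gx)\ \ge\ \angle_{gc}(b,gx)-1\ =\ \angle_c(b,x)-1
    \ \ge\ \angle_c(o,x)-2\ >\ 1.
  \]
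  By (A1) we can write $\gamma_{gx}=\alpha*\beta$ with $\beta$ starting
  at $gc$. Now $\gamma_c<\gamma_{gc}\le\alpha$, so \eqref{eq:order}
  gives $\gamma_x\le\gamma_c*g^{-1}\beta<\alpha*\beta=\gamma_{gx}$. This
  contradicts $gx<x$.
\end{proof}

\subsection{Ping-pong}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
  A \emph{reduced word} is an expression $g_1\cdots g_n$ with $n\ge1$,
  $g_i\in G_{c_i}\setminus\{1\}$, $c_i\in\cO$ and $c_i\ne c_{i+1}$. The
  theorem will follow from three claims.

  \begin{claim}\label{claim:generate}
    The groups $G_c$ with $c\in\cO$ generate $N$.
  \end{claim}

  Let $H$ be the subgroup they generate. If $H\ne N$, let $x$ be the
  least vertex with $G_x\not\subset H$. Then $x\notin\cO$, so $gx<x$ for
  some $c\ne x$ and $g\in G_c$. The vertex $c$ lies on $\gamma_x$:
  either $c=o$, or Lemma~\ref{lem:large} and (A1) apply. So $c<x$. By
  the choice of $x$, both $G_c$ and $G_{gx}$ lie in $H$. Hence so does
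  $G_x=g^{-1}G_{gx}g$, a contradiction.

  \begin{claim}\label{claim:ping}
    If $g_1\cdots g_n$ is reduced and $c\in\cO\setminus\{c_n\}$, then
    $g_1\cdots g_nc\in U_{c_1}$.
  \end{claim}

  For $a<b$ in $\cO$, the function $\angle_b(o,\cdot)$ exceeds $3$ on
  $U_b$ by Lemma~\ref{lem:large}, and is at most $3$ on $U_a$ by
  Lemma~\ref{lem:small}. So the sets $U_a$ with $a\in\cO$ are pairwise
  disjoint. They are also disjoint from $\cO$. Now apply \eqref{eq:ping}
  to $g_n,g_{n-1},\dots,g_1$ in turn.

  \begin{claim}\label{claim:lox}
    If $w=g_1\cdots g_n$ is reduced and $c_n\ne c_1$, then $w$ is
    loxodromic on $\Gamma$.
  \end{claim}

  After a cyclic permutation, which conjugates $w$, we may assume that
  $c=c_1$ is the greatest of the $c_i$. Then $c_2<c$ and $c_n<c$. By
  Claim~\ref{claim:ping},
  \[
    y:=g_2\cdots g_nc\in U_{c_2}\qquad\text{and}\qquad
    w^{-1}c=g_n^{-1}\cdots g_2^{-1}c\in U_{c_n}.
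  \]
  Applying Lemma~\ref{lem:small} to both vertices gives
  $\angle_c(y,w^{-1}c)\le6$. On the other hand $wc=g_1y$, so
  $\angle_c(y,wc)>8$. Thus $\angle_c(w^{-1}c,wc)>2$.

  Put $p_k=w^kc$ and $\tau=d_\Gamma(p_0,p_1)>0$. We show by induction
  that $d_\Gamma(p_0,p_k)=k\tau$. If this holds up to some $k\ge1$, then
  $\angle_{p_k}(p_0,p_{k-1})=1$ by (A2). Since
  $\angle_{p_k}(p_{k-1},p_{k+1})>2$, we get
  $\angle_{p_k}(p_0,p_{k+1})>1$. By (A1), geodesics from $p_0$ to
  $p_{k+1}$ pass through $p_k$, so they have length $(k+1)\tau$. This
  proves the claim.

  \medskip\noindent\textbf{Conclusion.}
  The natural map $\ast_{c\in\cO}G_c\to N$ is onto by
  Claim~\ref{claim:generate}. A nontrivial element of the free product
  is conjugate either into a factor or to a word as in
  Claim~\ref{claim:lox}. Its image is accordingly a nontrivial element
  of some $hG_ch^{-1}=G_{hc}$, or loxodromic. So the map is an
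  isomorphism, and the elements of $N$ are as stated.

  Finally, the least vertex of each $N$-orbit lies in $\cO$. If
  $c\in\cO$, then any other vertex of $Nc$ is $g_1\cdots g_nc$ for a
  reduced word with $c_n\ne c$, and so lies outside $\cO$ by
  Claim~\ref{claim:ping}.
\end{proof}

\section{Free products from fairly rotating and spinning
families}\label{sec:deduce}

\begin{proof}[Proof of Theorem~\ref{thm:rotating}]
  Rescale so that $\delta=1$. By Proposition~\ref{prop:build},
  Theorem~\ref{thm:graph} applies to the graph $\Gamma$ of
  Definition~\ref{def:graph}. For distinct $a,b\in C$ we have
  $d_\Gamma(a,b)\le\ell(a,b)\le d(a,b)$, so an element that is
  loxodromic on $\Gamma$ is loxodromic on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spinning}]
  By Proposition~\ref{prop:bgi}, $\cP$ is connected, and
  $\angle_c(x,y)\le8$ implies $d_c(x,y)\le32K<L$. So the family is
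  widely rotating on $\cP$, and Theorem~\ref{thm:graph} applies.
\end{proof}

\begin{remark}
  We have defined $\cP$ from the strong axioms, as in
  \cite{BBFS,BDDKPS}. In \cite{CMM} the graph is built as in \cite{BBF},
  and a bound $M$ on geodesic images is part of the definition of a
  projection complex. The proof above then applies whenever $L>8M$.
\end{remark}

\section{Projection data from a rotating family}\label{sec:data}

We close by recovering \cite[Theorem~1.4]{BDDKPS}. The spaces used there
are spheres about the points of $C$, metrized by paths that avoid a
ball. A discrete version of them makes the verification quicker.

\begin{prop}\label{prop:data}
  Let $G$ act by isometries on a $\delta$-hyperbolic geodesic space,
  with $\delta>0$, and let $\{G_c\}_{c\in C}$ be a $\rho$-separated
  rotating family with $\rho\ge20\delta$. There are metric spaces $Y_c$
  (with infinite distances allowed) and projections $\pi_c$, preserved
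  by $G$, that satisfy the projection axioms with $\theta=1$. If the
  family is very rotating, then $d_c(x,gx)>2^{\rho/(2\delta)-3}$ for all
  $x\ne c$ and $g\in G_c\setminus\{1\}$.
\end{prop}

\begin{proof}
  Put $r=\rho/2-2\delta$. Let $Y_c=C\setminus\{c\}$, join distinct
  $a,b\in Y_c$ by an edge of length $1$ when $(a|b)_c>r$, and let $d_c$
  be the path metric. Set $\pi_c(a)=\{a\}$. These data are preserved by
  $G$, and (P1) is clear. If $d_c(a,b)>1$, then $(a|b)_c\le r$, so
  $(a|c)_b\ge\rho-r>r$ by \eqref{eq:sum}. This gives (P2).

  For (P3), fix $a,b$. Every $c$ with $d_c(a,b)>1$ satisfies
  $d(a,c)-r\le(c|b)_a\le d(a,b)$. If $c,c'$ are two such points and
  $d(a,c)\le d(a,c')$, then $(c|c')_a\ge d(a,c)-r-\delta$ by
  Lemma~\ref{lem:gromov}. This rearranges to
  \[
    d(a,c')-d(a,c)\ge d(c,c')-2r-2\delta\ge2\delta.
  \]
  The numbers $d(a,c)$ are thus bounded and at least $2\delta$ apart, so
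  there are finitely many such $c$.

  Finally let $k=\lfloor r/\delta\rfloor$. If $d_c(x,y)\le2^k$, then
  $(x|y)_c>r-k\delta\ge0$ by Lemma~\ref{lem:gromov}. A very rotating
  family has $(x|gx)_c=0$, so
  $d_c(x,gx)>2^k>2^{\rho/(2\delta)-3}$.
\end{proof}

To form a projection complex from such data one applies
\cite[Theorem~4.1]{BBFS}, as is done in \cite{BDDKPS}. It states that
projections satisfying the axioms with constant $\theta$ can be modified
equivariantly so as to satisfy the strong axioms with constant
$11\theta$, changing each $d_c$ by at most $2\theta$. So $G$ acts on a
projection complex with projection constant $11$, on which a very
rotating family is $L$-spinning for $L=2^{\rho/(2\delta)-3}-2$. This
exceeds the constant $2^{(\rho-6\delta-4)/(2\delta)}-4-248\delta$ of
\cite[Theorem~1.4]{BDDKPS}.

\end{document}
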